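# Tandem Duplication Distance Is Fixed-Parameter Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a string $T$ arises from a string $S$ by at most $k$ tandem duplications, that is, operations $AXB\to AXXB$. The problem is NP-hard, and it was known to be fixed-parameter tractable when all letters of $S$ are distinct. We solve it for arbitrary strings of total length $n$ in deterministic time $O(n)+2^{O(k^4)}$, answering a question of Lafond, Zhu and Zou. The same bound holds if single letters may also be inserted, deleted or substituted. It also holds for reconstructing the history of several strings whose common ancestor and evolutionary tree are unknown.

## 1 Introduction

A *tandem duplication* copies a factor of a string and inserts the copy right after the original. It is a basic mutation in genome evolution, and it has been studied in formal language theory since the work of Ehrenfeucht and Rozenberg [3]. In the $k$-Tandem Duplication problem ($k$-TD) we are given strings $S$ and $T$ and an integer $k$, and we ask whether at most $k$ tandem duplications turn $S$ into $T$.

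Leupold, Mitrana and Sempere [8] asked about the complexity of computing this distance. Lafond, Zhu and Zou [7] proved it NP-hard, even if $S$ is *exemplar*, meaning that no letter of $S$ is repeated. Cicalese and Pilati [2] proved hardness over an alphabet of five letters.

It is therefore natural to take $k$ as a parameter and to look for a *fixed-parameter tractable* (FPT) algorithm, that is, one with running time $f(k)n^{O(1)}$ on strings of total length $n$. Exhaustive search takes $O(n^{2k})$ time. For exemplar $S$, Lafond, Zhu and Zou [7] gave a kernel of size $O(k2^k)$ and an algorithm with running time $2^{O(k^2)}+n^{O(1)}$. They asked whether $k$-TD is FPT in general. Their kernel relies on the fact that each letter of $T$ identifies its source in $S$. This fails once letters repeat, as they do in any long DNA sequence.

We answer the question affirmatively, for a more general problem. A *point mutation* replaces a factor of length at most one by a string of length at most one. A *$(k_1,k_2)$-history* is a rooted tree whose nodes carry strings, where each child arises from its parent by a tandem duplication or a point mutation. At most $k_1$ edges are duplications, and at most $k_2$ edges are point mutations. In the **Duplication History** problem we are given distinct strings $T_1,\dots,T_r$ and integers $k_1,k_2$. The task is to find a $(k_1,k_2)$-history in which every $T_i$ appears. In the *rooted* version, $T_1$ has to appear at the root. The parameter is $k=k_1+k_2$. Thus $k$-TD is the rooted version with $r=2$ and $k_2=0$. We solve both versions in time $O(n)+2^{O(k^4)}$.

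In Sect. 3 we guess the shape of the history, which leaves a problem of matching patterns with variables. In general, such problems are W[1]-hard when parameterized by the length of the pattern [4]. However, the patterns produced by duplications have a connectivity property that we call *coherence*. In Sect. 4 we exploit this property by approximating the lengths of the variables with increasing precision.

The closest earlier method is the FPT algorithm of Bulteau and Komusiewicz [1] for Minimum Common String Partition. As they do, we proceed from long pieces to short ones, and we use that a long piece either has few alignments or is periodic. Our main step is to show that, for an extremal solution of a coherent system, the long pieces yield linear equations that determine all lengths up to the next smaller scale.

## 2 Notation and preliminaries

Letters of a string are indexed from $0$. For an interval $I=[\alpha,\beta)$, we write $T[I]$ for the factor $T[\alpha]\cdots T[\beta-1]$. We use the word RAM model and assume that letters are integers bounded by $n^{O(1)}$. Operations are allowed to have no effect, so in particular the empty factor may be duplicated.

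A positive integer $p$ is a *period* of $w$ if $w[z]=w[z+p]$ whenever both letters exist. The smallest period is $\operatorname{per}(w)$. The *root* of $w$ is its prefix of length $\operatorname{per}(w)$, considered up to cyclic shifts.

**Proposition 1.** *If $u$ is a factor of $w$ and $|u|\ge 2\operatorname{per}(w)$, then $u$ and $w$ have the same smallest period and the same root.*

*Proof.* Let $p=\operatorname{per}(w)$. If $u$ had a period $p'<p$, then it would have period $\gcd(p,p')$ by the theorem of Fine and Wilf [5]. Since $u$ contains the root of $w$, this root would be a proper power, contradicting the choice of $p$. Hence $\operatorname{per}(u)=p$, and the roots agree. ∎

If $p=\operatorname{per}(T[I])\le |I|/2$, then the *run* of $I$ is the maximal interval containing $I$ on which $T$ has period $p$. We use the following data structures.

**Proposition 2 (see [6]).** *A string $T$ of length $n$ can be preprocessed deterministically in $O(n)$ time so that each of the following queries takes constant time.*

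1. *Find the longest common extension of two positions, to the left or to the right.*
2. *Given intervals $I,I'$ with $|I'|<2|I|$, report the occurrences of $T[I]$ inside $I'$, as an arithmetic progression.*
3. *Given $I$, return its run, or report that $\operatorname{per}(T[I])>|I|/2$.*

A *system* for $T_1,\dots,T_r$ consists of words $W_1,\dots,W_r$ over a set of $m$ variables, some of which are designated as *unit* variables. A *solution* is a morphism $h$ with $h(W_i)=T_i$ for all $i$ that maps every variable to a nonempty string and every unit variable to a letter. To *erase* a variable means to remove it, with all its occurrences, from the system. A system is *minimal* if it has a solution, but has none after erasing any nonempty set of variables. Note that every variable of a minimal system occurs in some $W_i$.

Let $\mathcal L$ be a set of non-unit variables, and enclose each word in end markers, as $\vdash W_i\dashv$. A *gap* is the possibly empty factor between two consecutive symbols from $\mathcal L\cup\{\vdash,\dashv\}$ in such a word. These two symbols are its *left* and *right label*. Two gaps, possibly in different words, are *linked* if they have the same left label or the same right label.

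The system is *coherent* if the following holds for every $\mathcal L$ and every variable $X\notin\mathcal L$: the gaps containing $X$ all lie in one connected component of the link relation.

## 3 Reconstructing a history

In this section we derive our main result.

**Theorem 3.** *Both versions of Duplication History, and in particular $k$-TD, can be solved in deterministic time $O(n)+2^{O(k^4)}$, where $n$ is the total length of the input strings.*

We may assume that $n\ge2$, $k\ge1$ and $r\le k+1$. The algorithm relies on the following theorem, which is proved in Sect. 4.

**Theorem 4.** *There is an algorithm $\mathcal M$ with the following properties. Its input is a system with $m$ variables and a number $L\ge\max\{2,m,r,|W_1\cdots W_r|\}$. After the preprocessing of Prop. 2 for $T_1\cdots T_r$, it runs in time $L^{O(m^3)}(\log n)^{O(m)}$, and it either returns a solution or fails. It does not fail on a coherent minimal system.*

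A *symbolic history* is a $(k_1,k_2)$-history whose strings are words over variables, subject to three conditions.

- No variable is repeated in the word at the root.
- A point mutation removes at most one occurrence of a unit variable, and puts at most one *new* unit variable in its place. A new variable does not occur at the root and is not introduced by any other edge.
- Each $T_i$ is assigned to a node, and every leaf receives some $T_i$. In the rooted version, $T_1$ is assigned to the root.

The *system of* a symbolic history is obtained by taking $W_i$ to be the word at the node of $T_i$. Applying a solution of this system to all nodes gives a history for the input. The converse also holds.

**Lemma 5.** *If the input has a $(k_1,k_2)$-history, then some symbolic history with at most $3k+1$ variables has a minimal system.*

*Proof.* Take a history, and repeatedly remove leaves that are not needed for any $T_i$. We build a symbolic history on the same tree from the top down, together with a morphism $h$ that maps each word to the string at its node. The root gets one variable, or the empty word if its string is empty.

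The operation on the next edge acts on a factor with two endpoints. Suppose that an endpoint falls strictly inside an occurrence of a variable $X$. Then $X$ is not a unit variable. We replace $X$ by $X'X''$ in all words built so far, splitting $h(X)$ at that point. This preserves the validity of all earlier edges.

After at most two splits, the factor is a union of whole occurrences. A duplication can now be performed on the variables. For a point mutation, we designate the variable of the removed letter as a unit variable, and we create a new unit variable for the inserted letter, whenever these letters exist. Each edge adds at most three variables, so we obtain a solvable system with at most $3k+1$ variables.

Erasing variables from all words of a symbolic history gives a symbolic history again. Hence, among the symbolic histories with a solvable system, one with the fewest variables has a minimal system. ∎

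**Lemma 6.** *The system of a symbolic history is coherent.*

*Proof.* Fix $\mathcal L$, and consider for the moment the gaps of the words at all nodes. We claim that each edge has two properties.

(a) For every gap of the parent, the child has a gap with the same two labels.

(b) Every occurrence of a variable $X\notin\mathcal L$ in the child, unless $X$ is new, lies in a gap linked to a gap of the parent that contains $X$.

Both are clear if the operation does not change the sequence of variables from $\mathcal L$. Otherwise it is a duplication $ACB\to ACCB$ in which $C$ contains a variable from $\mathcal L$. Each gap of the parent then lies, together with its labels, inside $\vdash AC$ or inside $CB\dashv$. These are a prefix and a suffix of the child, which gives (a). An occurrence in the prefix $AC$ of the child has the same left label as its source in the parent. An occurrence in the suffix $CB$ has the same right label as its source. This gives (b).

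Every variable originates from a single occurrence, so by (b) the gaps containing a given $X\notin\mathcal L$ are connected by chains of links. By (a), every gap on such a chain can be replaced by a gap with the same labels in the word of a leaf. The words at the leaves belong to the system, so the lemma follows. ∎

*Proof of Theorem 3.* In a symbolic history with at most $3k+1$ variables, every word has length at most $2^k(3k+1)$. An edge is described by its parent node, its type, two positions and possibly a variable. Hence there are $2^{O(k^2)}$ such histories, and we run $\mathcal M$ on the system of each, with $L=(k+1)2^k(3k+1)$. Any solution found yields a history. By Lemmas 5 and 6, a solution is found whenever a history exists.

The preprocessing is done only once, so the total time is $O(n)+2^{O(k^4)}(\log n)^{O(k)}$. The stated bound follows from $ab\le a^2+b^2$ and the standard inequality $(\log n)^t\le n+t^{O(t)}$. ∎

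## 4 Solving a coherent system

We now describe algorithm $\mathcal M$. It fails at once if some variable has no occurrence. Put $T=T_1\cdots T_r$ and $W=W_1\cdots W_r$.

The word $W$ has *boundaries* $0,\dots,|W|$. For a vector $\xi\in\mathbb R^m$ indexed by the variables, let $\operatorname{pos}_i(\xi)$ be the sum of $\xi_X$ over the first $i$ symbols of $W$. For an occurrence $o$ of a variable, $\operatorname{start}_o(\xi)$ and $\operatorname{end}_o(\xi)$ denote these values at the two boundaries of $o$.

A solution is determined by its vector of lengths, and an integer vector can be tested with $O(L)$ queries. The positions of the boundaries in a solution form its *parse*. An increasing sequence of positions starting at $0$ is a parse exactly if

- it places the end of each $W_i$ at $|T_1\cdots T_i|$,
- it assigns equal factors to the occurrences of each variable, and
- it assigns single letters to the unit variables.

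For the analysis, assume that the system is coherent and minimal. **Fix the solution $h$ whose parse is lexicographically largest**, and let $x$ be its vector of lengths. Write $I_o=[\operatorname{start}_o(x),\operatorname{end}_o(x))$. The *scales* are the number $1$ and the numbers $x_X$ and $\operatorname{per}(h(X))$ for all variables $X$.

Let $D=L^m$, and let $\Lambda$ be the least power of two with $\Lambda\ge18L^3D^2$. An *estimate* is a pair $(y,E)$, where $y\in\mathbb Z^m$ and $E\ge1$ is a power of two. It is *correct* if $\|y-x\|_\infty\le E$. It is *quiet* if $E>\Lambda^2$ and no scale lies in $[E/\Lambda,\Lambda E)$. For a quiet estimate, $\mu$ denotes the largest scale below $E/\Lambda$.

Near a scale, we can afford to improve an estimate by guessing. The next lemma lets us cross the stretch between two scales in a single step.

**Lemma 7.** *Given an estimate $(y,E)$ with $E>\Lambda^2$, we can list at most $10L$ linear equations using $O(L)$ queries, such that the following holds. If the estimate is correct and quiet, then some $m$ of these equations have a unique common solution $\xi$, and $\|\xi-x\|_\infty\le 8L^3D^2\mu$.*

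Algorithm $\mathcal M$ explores the following search tree down to depth $4m+1$. It starts from $(0,E_0)$, where $E_0$ is the least power of two with $E_0\ge n$.

> **Search$(y,E)$**
>
> 1. If $\|y\|_\infty>n+E$, abandon this branch.
> 2. If $E\le\Lambda^2$, test all integer vectors within $\ell_\infty$-distance $E$ of $y$, output any solution found, and end this branch.
> 3. *Refine.* For each $z\in\{-\Lambda^2,\dots,\Lambda^2\}^m$, call Search$(y+(E/\Lambda^2)z,\;E/\Lambda^2)$.
> 4. *Jump.* List the equations of Lemma 7. For each $m$ of them that have a unique common solution, round it to a nearest integer vector $y'$. Call Search$(y',E')$ for every power of two $E'$ with $1\le E'<E$.

We construct the equations in Sect. 4.1 and analyse the search in Sect. 4.2. The proof of Lemma 7 is completed in Sect. 4.3.

### 4.1 Listing the equations

Let $F=LE$. For a correct estimate, $|\operatorname{pos}_i(y)-\operatorname{pos}_i(x)|\le F$ holds at every boundary. For each variable $X$, let $o_X$ be its first occurrence.

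If $y_X>10F$, then the *core* of an occurrence $o$ of $X$ is the interval
$$K_o=[\operatorname{start}_o(y)+F,\ \operatorname{end}_o(y)-F).$$
All cores of $X$ have the same length $\kappa>8F$. For a correct estimate we have $K_o\subseteq I_o$. If some core of $X$ does not lie in $[0,n)$, we ignore the cores of $X$.

For $o\ne o_X$, we define at most two *candidate shifts*. Extend $K_o$ by $2F$ on both sides, within $T$, and look for $T[K_{o_X}]$ in the resulting window. The window is shorter than $2\kappa$, so one query suffices.

- If there is exactly one occurrence $K$, the candidate is the offset of $K$ from $K_{o_X}$.
- If there are several, then $T[K_{o_X}]$ has a period at most $4F<\kappa/2$. Let $K$ be the first occurrence, and compare the run of $K$ with the run of $K_{o_X}$. The candidates are the offset between their left ends and the offset between their right ends.

We list the following equations in the unknown vector $\xi$.

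**(E1)** $\xi_X=0$, for each variable $X$.

**(E2)** $\operatorname{pos}_b(\xi)=|T_1\cdots T_i|$, where $b$ is the boundary at the end of $W_i$, for each $i$.

**(E3)** $\operatorname{start}_o(\xi)-\operatorname{start}_{o_X}(\xi)=\delta$, for each occurrence $o\neq o_X$ of a variable $X$ and each candidate shift $\delta$ of $o$.

**(E4)** $\operatorname{start}_{o_X}(\xi)=\alpha$ and $\operatorname{end}_{o_X}(\xi)=\beta$, for each such $o$ and $\delta$. Here $[\alpha,\beta)$ is the maximal interval containing $K_{o_X}$ on which $T[z]=T[z+\delta]$ holds. We omit these equations if there is no such interval.

**(E5)** $\operatorname{start}_o(\xi)=\alpha$ and $\operatorname{end}_o(\xi)=\beta$, for each occurrence $o$ whose core has a run $[\alpha,\beta)$.

There are at most $10L$ equations, and they are found with $O(L)$ queries. In each of them, the coefficients are integers whose absolute values sum to at most $L$.

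Suppose now that the estimate is correct and quiet. Then each variable $X$ is of one of three types:

- *short*, if $x_X\le\mu$;
- *periodic*, if $x_X\ge\Lambda E$ and $\operatorname{per}(h(X))\le\mu$;
- *rigid*, if $\operatorname{per}(h(X))\ge\Lambda E$.

Periodic and rigid variables are called *long*. Unit variables are short. A long variable has $y_X\ge(\Lambda-1)E>10F$, so its cores are defined.

**Lemma 8.** *Suppose that the estimate is correct and quiet, and let $o$ be an occurrence of $X$.*

1. *If $X$ is periodic, then $K_o$ has a run. This run contains $I_o$ and has the same root as $h(X)$.*
2. *If $X$ is rigid and $o\ne o_X$, then $\delta_o=\operatorname{start}_o(x)-\operatorname{start}_{o_X}(x)$ is a candidate shift of $o$. The corresponding interval in (E4) contains $I_{o_X}$.*

*Proof.* Statement (1) follows from Prop. 1, since $K_o\subseteq I_o$ and $\kappa\ge2\mu$.

For (2), the interval $K_{o_X}+\delta_o$ is an occurrence of $T[K_{o_X}]$, and its offset from $K_o$ is at most $2F$. Thus it lies in the searched window. If it is the only occurrence there, then $\delta_o$ is a candidate.

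Otherwise, $p=\operatorname{per}(T[K_{o_X}])\le4F$. Any two occurrences in the window overlap in more than $p$ positions, so they have the same run. Since $\operatorname{per}(h(X))\geq\Lambda E>4F$, the run of $K_{o_X}$ does not contain $I_{o_X}$. Hence, on one of its sides, the period is broken by a letter inside $I_{o_X}$. As $T[I_o]=T[I_{o_X}]$, the run of $K_{o_X}+\delta_o$ ends on that side at the corresponding position of $I_o$. So $\delta_o$ is again a candidate.

The last assertion also follows from $T[I_o]=T[I_{o_X}]$. ∎

### 4.2 Running time analysis for algorithm $\mathcal M$

We now derive Theorem 4 from Lemma 7.

*Proof of Theorem 4.* Every output is tested, so it is a solution. For a coherent minimal system, we exhibit a path of correct estimates that reaches step 2. The initial estimate is correct, and step 1 never discards a correct estimate.

Call a scale *pending* if it is greater than $1$ and less than $\Lambda E$. There are at most $2m$ pending scales. Since $E$ only decreases, no scale becomes pending later. Let $(y,E)$ be correct, with $E>\Lambda^2$.

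If the estimate is not quiet, there is a scale $s\in[E/\Lambda,\Lambda E)$, and it is pending. One of the calls in step 3 has a correct estimate. For that estimate $s$ is no longer pending, as $\Lambda\cdot E/\Lambda^2\le s$.

If the estimate is quiet, let $E'$ be the largest power of two with $E'\le\Lambda\mu$. Then $E'<E$. By Lemma 7, one of the rounded vectors in step 4 satisfies
$$\|y'-x\|_\infty\le 9L^3D^2\mu\le\Lambda\mu/2<E'.$$
Thus $(y',E')$ is correct. It is not quiet, because $\mu\in[E'/\Lambda,2E'/\Lambda)$.

Consequently, the path has at most $2m$ refinements and never has two consecutive jumps. It reaches step 2 at depth at most $4m+1$, and there $x$ is tested.

A node has at most $(2\Lambda^2+1)^m+(10L)^m\log(2n)$ children, and step 2 tests at most $(2\Lambda^2+1)^m$ vectors. All numbers have $O(\log n+m\log L)$ bits. Since $\Lambda=L^{O(m)}$, the total time is $L^{O(m^3)}(\log n)^{O(m)}$. ∎

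### 4.3 The proof of Lemma 7

Fix a correct and quiet estimate, and set
$$g=L\mu,\qquad q=2Lg,\qquad R=8L^3D\mu.$$
Every long variable has length greater than $R$. Moreover,
$$R/2\ge 2q+g\qquad\text{and}\qquad R/2\ge qLD+g. \tag{1}$$

Call a listed equation *tight* if $x$ satisfies it up to an additive error of at most $R$. By Hadamard's inequality, every $t\times t$ minor of the coefficient matrix has absolute value at most $L^t$.

Suppose that the tight equations have rank $m$, and choose $m$ independent ones. By Cramer's rule, their solution differs from $x$ by at most $mL^{m-1}R\le DR=8L^3D^2\mu$ in each coordinate. This is the statement of Lemma 7.

For the rest of the section, assume that the rank is less than $m$. We will contradict either the minimality of the system or the choice of $h$. By Cramer's rule, there is a nonzero integer vector $v$ with $\|v\|_\infty\le D$ on which the left-hand side of every tight equation vanishes.

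**Moving gaps.** Consider the gaps with respect to the set of long variables. A gap $J$ occupies an interval $[s_J,t_J)$ of $T$, with $0\le t_J-s_J\le g$.

Equation (E1) is tight for each short variable. Hence $\operatorname{pos}_i(v)$ takes the same value $e_J$ at all boundaries $i$ of $J$, and $|e_J|\le LD$. We call $J$ *moving* if $e_J\neq0$. Since $v\ne0$ and every variable occurs, there is a moving gap. The equations (E2) are tight, so the first and last gaps of each $W_i$ do not move. Thus every moving gap lies between two occurrences of long variables, and there are at most $L$ moving gaps.

An equation of type (E4) or (E5) concerning a boundary of a moving gap cannot be tight, as its left-hand side does not vanish on $v$. Together with Lemma 8, this has two consequences.

First, let a moving gap $J$ be adjacent to an occurrence $o$ of a periodic variable. The run of $K_o$ contains $I_o$ and continues for more than $R$ positions beyond the end of $I_o$ at $J$. Therefore
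$$\text{the run of }K_o\text{ contains every }z\text{ with }|z-s_J|<R-g. \tag{2}$$

Second, let $o\ne o_X$ be an occurrence of a rigid variable $X$. Equation (E3) with shift $\delta_o$ is tight. Hence the gaps preceding $o_X$ and $o$ have the same value $e_J$, and so do the gaps following them. If such a pair of gaps is moving, we join them by an edge. The edge has *shift* $\delta_o$ when traversed from the gap at $o_X$ to the gap at $o$, and shift $-\delta_o$ in the other direction. This defines a multigraph $\Gamma$ on the moving gaps.

At such a pair of gaps, the interval in (E4) continues for more than $R$ positions beyond the end of $I_{o_X}$. So an edge from $J$ to $J'$ with shift $\delta$ satisfies
$$|s_J+\delta-s_{J'}|\le g,\qquad\text{and}\qquad T[z]=T[z+\delta]\ \text{ whenever } |z-s_J|<R-g. \tag{3}$$

For a moving gap $J$, let $N_J=[s_J-R/2,\,s_J+R/2)$. Consider a walk from $J$ to $J'$ in $\Gamma$ with at most $2L$ edges and total shift $\Delta$. Applying (3) along the walk, which (1) permits, we get
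$$|s_J+\Delta-s_{J'}|\le q\qquad\text{and}\qquad T[N_J]=T[N_J+\Delta]. \tag{4}$$

The next lemma is the only place where coherence and minimality are used.

**Lemma 9.** *Every moving gap $J$ satisfies $\operatorname{per}(T[N_J])\le q$.*

*Proof.* Let $\mathcal C$ be the component of $\Gamma$ containing $J$. We distinguish three cases.

*Case 1: some $J'\in\mathcal C$ is adjacent to an occurrence of a periodic variable.* Apply (4) to a path from $J$ to $J'$. By (1) and (2), the interval $N_J+\Delta$ lies in a run of period at most $\mu\le q$, and we are done.

*Case 2: some closed walk from $J$ with at most $2L$ edges has total shift $\Delta\ne0$.* By (4), the number $|\Delta|\le q$ is a period of $T[N_J]$.

*Case 3: neither of these holds.* We show that this is impossible. Put $\gamma_J=s_J+1$, and define $\gamma_{J'}$ for all $J'\in\mathcal C$ by adding up shifts along a spanning tree of $\mathcal C$. As Case 2 does not hold, every edge of $\mathcal C$ from $J'$ to $J''$ with shift $\delta$ satisfies
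$$\gamma_{J''}=\gamma_{J'}+\delta. \tag{5}$$
By (1) and (3), we also have $|\gamma_{J'}-s_{J'}|\le Lg+1\le R/2-g$.

Both labels of every gap in $\mathcal C$ are rigid variables. Hence any gap linked to a gap of $\mathcal C$ is moving, and is connected to it in $\Gamma$. So $\mathcal C$ is a component of the link relation. Let $Z$ be the set of short variables occurring in the gaps of $\mathcal C$. By coherence, these variables occur in no other gap.

Erase $Z$, so that each $J'\in\mathcal C$ becomes a single boundary, and place this boundary at $\gamma_{J'}$. Leave all other boundaries in place. We claim that the result is a parse of the new system.

Only occurrences of rigid variables have changed. Each of their ends has moved by at most $R/2$, so they remain nonempty. Let $o\ne o_X$ be an occurrence of such a variable $X$. By (5), the new interval of $o$ is the new interval of $o_X$ shifted by $\delta_o$. The new interval of $o_X$ still lies in the interval of (E4), so the two factors are equal. The ends of the words $W_i$ have not moved. This proves the claim.

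If $Z\neq\emptyset$, this contradicts the minimality of the system. If $Z=\emptyset$, then all gaps of $\mathcal C$ are empty, and $s_{J'}+\delta=s_{J''}$ holds on every edge. Hence $\gamma_{J'}=s_{J'}+1$ throughout $\mathcal C$. We have then found a lexicographically larger parse of the original system, contradicting the choice of $h$. ∎

**Shifting by periods.** Define the *root* of a moving gap $J$ to be the root of $T[N_J]$. Lemma 9 and Prop. 1 give two facts.

(i) Gaps adjacent in $\Gamma$ have the same root. Indeed, for an edge from $J$ to $J'$ with shift $\delta$, we have $T[N_J]=T[N_J+\delta]$, and $N_J+\delta$ shares at least $R-g\ge2q$ positions with $N_{J'}$.

(ii) A moving gap $J$ adjacent to an occurrence $o$ of a periodic variable $X$ has the root of $h(X)$. Indeed, $N_J$ shares at least $R/2-g\ge2q$ positions with $I_o$.

Fix the root $\nu$ of some moving gap, and let $p\le q$ be its length. Put $d_J=p\,e_J$ for the moving gaps with root $\nu$, and $d_J=0$ for all other gaps. By (1), we have $|d_J|\le R/2-g$.

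**Lemma 10.** *For each $\varepsilon\in\{1,-1\}$, moving all boundaries of every gap $J$ by $\varepsilon d_J$ yields a parse.*

*Proof.* The ends of the words $W_i$ do not move, and occurrences of long variables remain nonempty. We check that the occurrences of each variable $X$ still receive equal factors.

If $X$ is short, then each of its occurrences either stays in place or moves by a multiple of $p$ inside an interval $N_J$ of period $p$. Its factor does not change. In particular, unit variables still receive single letters.

Let $X$ be rigid. By (i) and the definition of $\Gamma$, the gaps preceding the occurrences of $X$ all have the same value $d_J$, and so do the gaps following them. Thus all shifts $\delta_o$ are preserved. The interval of $o_X$ stays inside each of the corresponding intervals in (E4), so the factors remain equal.

Finally, let $X$ be periodic. If the root of $h(X)$ is not $\nu$, then by (ii) no occurrence of $X$ changes. Otherwise, (ii) shows that $d_J=p\,e_J$ for every gap adjacent to an occurrence of $X$, whether it is moving or not. Hence every occurrence gets the same new length $x_X+\varepsilon p\,v_X$. Each occurrence starts at a position that differs from its old start by a multiple of $p$, and by (2) it stays inside its run of period $p$. So all occurrences receive the same factor. ∎

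Some $d_J$ is nonzero, so one of the two parses in Lemma 10 is lexicographically larger than the parse of $h$. This contradiction shows that the tight equations have rank $m$. The proof of Lemma 7 is complete, and with it the proofs of Theorems 4 and 3. ∎
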